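\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{recalltheorem}{Theorem~\ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Trapezoidality of the Alexander polynomial in cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One of the oldest open problems on the Alexander polynomial is Fox's conjecture (1962) that, for an alternating link, the absolute values of its coefficients form a trapezoidal sequence. Hafner, M\'esz\'aros and Vidinas proved it for special alternating links. Azarpendar, Juh\'asz and K\'alm\'an extended this to Murasugi sums of length at most two.

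We prove that every alternating diagram satisfies the conjecture after passing to a large enough cyclic cover. More precisely, lift a connected alternating diagram to the $n$-fold cover of the sphere branched in any two of its regions. Then the conjecture holds for the lifted link for all large $n$. In particular, it holds for the closures of all high powers of every alternating braid. When the linking number with the axis is even and nonzero, the middle coefficients agree up to an exponentially small relative error. We order them using the signature of a Hermitian form.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of knot theory is to understand how the properties of a diagram show up in the invariants of the link it presents. For the Alexander polynomial $\Delta_L(t)$ \cite{Al} of a nonsplit alternating link $L$, the signs are understood: we may normalize so that $\Delta_L(-t)=a_0+a_1t+\dots+a_dt^d$ with $a_k=a_{d-k}>0$ \cite{Cr,Mu58}. The sizes of the coefficients are not. Call the sequence \textbf{trapezoidal} if, for some $j\le d/2$,
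\[a_0<\dots<a_j=\dots=a_{d-j}>\dots>a_d.\]

\begin{conjecture}[\cite{Fox}]\label{fox}
If $L$ is an alternating link, then the coefficients of $\Delta_L(-t)$ form a trapezoidal sequence.
\end{conjecture}

The conjecture was proved by Hartley \cite{Ha} for two-bridge knots, by Murasugi \cite{Mu85} for a class of algebraic links, by Ozsv\'ath and Szab\'o \cite{OS} in genus two, and by Stoimenow \cite{St16} in genus at most four. Stoimenow \cite{St05} also conjectured that the coefficients are log-concave. Hafner, M\'esz\'aros and Vidinas \cite{HMV} proved this for special alternating links; see Gao and Yuan \cite{GY} for a generalization and Boninger \cite{Bo} for related sequences attached to all alternating links.

Every alternating link is a Murasugi sum of special ones. Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} proved Conjecture~\ref{fox} when all the sums have length at most two (see also \cite{MSV}), and when one twist region is very long. Beyond this, the conjecture has been checked on explicit families of braids. The results closest to ours treat the closures of $(\sigma_1\sigma_2^{-1})^n$ \cite{AC} and of $(\sigma_1\sigma_2^{-1}\sigma_3)^n$ \cite{Sa}. Both families consist of the cyclic lifts of a single diagram.

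We treat the cyclic lifts of an arbitrary diagram. Let $D$ be a connected oriented alternating diagram on the Riemann sphere, and suppose that $0$ and $\infty$ lie in distinct regions $R_0$ and $R_\infty$. Let $D_n$ be the preimage of $D$ under $z\mapsto z^n$, and let $L_n$ be the alternating link it presents. By \cite{CQ}, every prime alternating knot with a period $n\ge3$ arises in this way.

\begin{theorem}\label{main}
For every $D$, $R_0$ and $R_\infty$ there is an $n_0$ such that the coefficients of $\Delta_{L_n}(-t)$ form a trapezoidal sequence for all $n\ge n_0$.
\end{theorem}

Nothing is assumed about $D$. The links $L_n$ typically have bounded twist regions and Murasugi sums whose length grows linearly in $n$, so they lie outside the classes of \cite{HMV,AJK}. Conjecture~\ref{fox} itself remains open: our $n_0$ depends on the diagram, we do not estimate it, and we do not prove log-concavity.

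The shape of the sequence is governed by the absolute value $\ell$ of the linking number of $L_1$ with the axis through $0$ and $\infty$. For a closed braid, $\ell$ is the number of strands.

\begin{theorem}\label{shape}
Let $n$ be large. If $\ell\notin\{2,4\}$, then the coefficients of $\Delta_{L_n}(-t)$ increase strictly up to the middle. If $\ell\ge2$ is even, then for some $\eta>0$ the $\lfloor\eta n\rfloor$ coefficients nearest the middle all equal the largest one up to a factor $1+O(e^{-\eta n})$.
\end{theorem}

High powers of a fixed polynomial are handled by the saddle point method \cite{OR}, and this is the right model when $\ell$ is odd or zero. Theorem~\ref{shape} shows that it is not enough for the other values of $\ell$. There the difference of two neighboring middle coefficients is a sum of two exponentially small terms. One is the tail of a bell-shaped sequence, and it has the sign Fox predicts. The other comes from poles at roots of unity, and it oscillates. The main point of the paper is that the tail always dominates (Proposition~\ref{key}). We prove this by combining the positivity of Kauffman's state sum with the signature of Squier's form \cite{Sq}.

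\bigskip

\noindent\textbf{Roadmap of the paper.} Section~\ref{background} collects the background. In Section~\ref{sectors} we study a two-variable polynomial that controls all the links $L_n$ at once. In Section~\ref{results} we prove Theorems~\ref{main} and~\ref{shape}.

\section{Background}\label{background}

We need three things: (1) Alexander's matrix and Kauffman's states; (2) a way to cut $D_n$ into cells; (3) asymptotics for high powers.

We write $\doteq$ for equality up to a sign and a monomial. The letters $C$ and $\eta$ denote positive constants independent of $n$, which may change from line to line.

\subsection{Alexander's matrix and Kauffman's states}

Give the regions of a connected oriented alternating diagram integer indices, so that the index to the right of each strand is one more than the index to its left. Turn a crossing $v$ so that its overstrand points north, and name its four corners by compass directions. For a function $r$ on the regions, set
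\begin{equation}\label{K}
(Kr)(v)=r_{NE}-r_{SE}+t\,(r_{NW}-r_{SW}).
\end{equation}
Up to mirror image, $K$ is Alexander's matrix \cite{Al} with its variable replaced by $-t$. Its kernel is spanned by the functions $1$ and $(-t)^{\ind}$. Deleting the columns of two regions whose indices differ by $\ell\ge0$ leaves a matrix with determinant
\begin{equation}\label{minor}
\doteq[\ell]\,\Delta_L(-t),\qquad\text{where }[\ell]=1-t+\dots+(-t)^{\ell-1}\text{ and }[0]=0.
\end{equation}

Following Crowell \cite{Cr}, direct each edge of the diagram from the end where it passes under to the end where it passes over. Each crossing $v$ then has two incoming edges and two outgoing edges $e_v^E$, $e_v^W$. The boundary of every region is a directed closed walk. The side of that walk on which the region lies depends only on the parity of its index.

Let $B$ be the plane bipartite graph with a vertex for each crossing and each region, and an edge for each corner. Its faces are quadrilaterals, one for each edge of the diagram. Choose two regions and call them \textbf{stars}. A \textbf{state} \cite{Ka} is a perfect matching of $B$ minus the stars, and its \textbf{degree} is the number of its corners of type $NW$ or $SW$. The states index the terms of the minor of $K$ that omits the stars. Parts (2) and (3) of the next lemma are the observations of Kasteleyn \cite{Kas} and Kauffman \cite{Ka}.

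\begin{lemma}\label{count}
Let $\gamma$ be an alternating cycle of a state, passing through $m$ crossings. Let $U$ be one of the two open discs that it bounds, and let $s$ be the number of stars in $U$.
\begin{enumerate}
\item Exactly $m-2+2s$ edges of $B$ lead from crossings of $\gamma$ into $U$.
\item Switching the state along $\gamma$ multiplies the sign of its term in the minor by $(-1)^s$.
\item If $m=2$ and $s=0$, then switching changes the degree by $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ contains $q$ crossings, then it contains $q+s$ regions. By Euler's formula it has $m-1+2q+s$ faces. Each face has two angles at crossings. The total number of such angles is $4q+m$ plus the number sought in (1), and (1) follows.

In \eqref{K}, the two corners beside an under half-edge have opposite signs and the same power of $t$. The two corners beside an over half-edge have the same sign and different powers of $t$. Hence the signs around each face multiply to $-1$. The permutation contributes $(-1)^{m-1}$, which gives (2).

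In (3), by (1), exactly one half-edge of the diagram points into $U$ at each of the two crossings. Crowell's orientation is Eulerian, so one of them is under and the other is over.
\end{proof}

When the stars are adjacent, no cycle separates them. So $\Delta_L(-t)\doteq\sum t^{\deg}$, summed over the states. A switch as in (3) is a \textbf{move}.

\begin{lemma}\label{double}
Take a nonempty set of states that is closed under moves. Define the \textbf{level} of a state as its degree minus the least degree in the set, and let $a_k$ count the states of level $k$.
\begin{enumerate}
\item At most $a_{k+1}/2$ states of level $k$ have $33(k+1)$ or more moves.
\item If some state of level $0$ has $m$ moves, then $a_k\ge\binom{\lceil m/11\rceil}{k}$.
\end{enumerate}
The same holds if levels are measured down from the greatest degree.
\end{lemma}

\begin{proof}
A crossing takes part in at most six moves of a given state. So any $m$ moves include $m/11$ that involve disjoint crossings, and these can be made independently. This gives (2). It also shows that a state of level $k$ has at most $11k$ moves that lower the degree. Each state in (1) therefore has at least $22(k+1)$ raising moves. The inverses of these are lowering moves of states of level $k+1$, and there are at most $11(k+1)a_{k+1}$ of those.
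\end{proof}

\subsection{Cyclic lifts}

From now on $D$ is the diagram of Theorem~\ref{main}, and we may assume that it has $c\ge1$ crossings. We have $\ell=|\ind R_0-\ind R_\infty|$. The $c$ regions other than $R_0$ and $R_\infty$ are called \textbf{inner}.

Join $0$ to $\infty$ by an arc, the \textbf{cut}, that crosses as few edges as possible. It splits some number $\nu$ of inner regions into two pieces each. Cutting the sphere along it gives a \textbf{cell}. Each split region has an initial piece at the beginning of the cell and a final piece at its end. The diagram $D_n$ consists of $n$ cells arranged in a circle.

Fix a neighbor $R'$ of $R_0$, inner if possible. A state of $D_n$ is \textbf{annular} if its stars are $R_0$ and $R_\infty$. It is \textbf{rooted} if its stars are $R_0$ and a fixed lift of $R'$. Let
\[\Delta_n(t)=\sum_{\text{rooted states of }D_n}t^{\deg}\;\doteq\;\Delta_{L_n}(-t).\]

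Let $\delta$ be $c$ minus the number of Seifert circles of $D$ that do not separate $0$ from $\infty$. For a connected alternating diagram, the span of the Alexander polynomial is the number of crossings minus the number of Seifert circles plus one \cite{Cr,Mu58}. So the span of $\Delta_n$ is
\begin{equation}\label{span}
d_n=n\delta+1-(\text{number of Seifert circles separating $0$ from $\infty$}).
\end{equation}
In particular $\delta\ge0$.

\subsection{High powers}

The following is the usual saddle point estimate, as in \cite{OR}.

\begin{lemma}\label{saddle}
Let $f$ and $u$ be analytic near $(0,\infty)$ and positive on it. Put $x(r)=rf'(r)/f(r)$, and assume $v(r)=rx'(r)>0$. Let $P_n=\sum_kp_kt^k$ be real Laurent polynomials such that, for every compact interval $I\subset(0,\infty)$ and every $\theta_0>0$:
\begin{enumerate}
\item[(a)] $P_n=uf^n(1+O(e^{-\eta n}))$ in a complex neighborhood of $I$;
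\item[(b)] $|P_n(re^{i\theta})|\le Ce^{-\eta n}f(r)^n$ for $r\in I$ and $\theta_0\le|\theta|\le\pi$.
\end{enumerate}
Then $|p_k|\le Cf(r)^nr^{-k}$ for all $k$ and all $r\in I$. Moreover, as $n\to\infty$, uniformly for $k/n=x(r)$ with $r\in I$,
\[p_k\sim\frac{u(r)f(r)^nr^{-k}}{\sqrt{2\pi nv(r)}},\qquad \frac{p_{k+1}}{p_k}\to\frac1r,\qquad p_k^2>p_{k-1}p_{k+1}.\]
\end{lemma}

\begin{proof}
Apply Cauchy's formula on $|t|=r$. The first bound is immediate. When $k/n=x(r)$, we have
\[f(re^{i\theta})^ne^{-ik\theta}=f(r)^n\exp\bigl(-nv\theta^2/2+O(n|\theta|^3)\bigr)\]
near $\theta=0$. Laplace's method gives the asymptotics of $p_k$, of $rp_{k+1}$ and of $p_{k-1}/r$, and these agree. Inserting the factor $2-2\cos\theta$ in the integral gives $2p_k-rp_{k+1}-p_{k-1}/r\sim p_k/(nv)>0$. The last claim now follows from the inequality of arithmetic and geometric means.
\end{proof}

The lemma also holds when all exponents of $P_n$ lie in $\mathbb Z+\frac12$. To verify (b) for $P_n$, it is enough to verify it for $\beta P_n$, where $\beta$ is a fixed nonzero Laurent polynomial. Indeed, one applies the maximum principle on small discs around the zeros of $\beta$.

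We use one arithmetic result. Here and below, $\zeta$ runs over the $n$th roots of unity.

\begin{theorem}[\cite{GS,Ri}]\label{resultant}
If $q\in\mathbb Z[\omega]$ vanishes at no root of unity, then $\prod_\zeta|q(\zeta)|^{1/n}$ tends to the Mahler measure of $q$.
\end{theorem}

By Kronecker's theorem, the limit exceeds $1$ unless $q=\pm\omega^a$.

\section{A two-variable Alexander polynomial and its sectors}\label{sectors}

\begin{definition}
In the matrix \eqref{K} of $D$, delete the columns of $R_0$ and $R_\infty$, and multiply by $\omega$ the contribution of each corner that lies in a final piece. Call the result $K(\omega,t)$, and let $Q(\omega,t)=\det K(\omega,t)$.
\end{definition}

This is the Alexander polynomial of $L_1$ together with its axis. By \eqref{minor}, $Q(1,t)\doteq[\ell]\Delta_1(t)$.

\subsection{Sectors}

We first recall Murasugi's formula \cite{Mu71}:
\begin{equation}\label{murasugi}
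\Delta_n(t)=\pm\Delta_1(t)\prod_{\zeta\ne1}Q(\zeta,t).
\end{equation}
To see it, delete the column of $R_0$ from the matrix of $D_n$, and append a row that averages over the lifts of $R'$. The kernel of the original rows consists of rotation-invariant functions. On these, the new row agrees with evaluation at one lift of $R'$, so the determinant is $\pm\Delta_n$. The new matrix commutes with the rotation. It restricts to the corresponding matrix of $D$ on invariant functions, and to the matrices $K(\zeta,t)$ on the other eigenspaces.

Compare \eqref{murasugi} with \eqref{span}. We find that $Q$ has span $\delta$ in $t$, and that $Q(\zeta,t)$ has this full span for every root of unity $\zeta\ne1$.

Given an annular state of $D_n$, record at each copy of the cut the set of split regions that are matched inside the preceding cell. A cell has $c$ crossings and $c-\nu$ unsplit inner regions, so all these sets have the same size $j$. We call $j$ the \textbf{sector} of the state.

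Let $T_j(t)$ be the matrix, indexed by $j$-element sets of split regions, whose $(I,I')$ entry is $\sum t^{\deg}$ over the matchings of one cell that record $I$ at its beginning and $I'$ at its end. A sequence of such matchings on consecutive cells, with compatible records, is a \textbf{walk} in sector $j$. The annular states in sector $j$ are the closed walks, and their generating function is
\[Z_{j,n}(t)=\operatorname{tr}T_j(t)^n.\]
Switching along a cycle changes the sector by the winding number of the cycle. Put the factor $\omega$ at all $n$ cuts and diagonalize the rotation. Lemma~\ref{count}(2) then gives
\begin{equation}\label{product}
\prod_\zeta Q(\zeta\omega,t)=\pm\sum_j(-1)^j\omega^{nj}Z_{j,n}(t).
\end{equation}

We divide $Q$ by a signed power of $\omega$ and shift the numbering of sectors, so that
\[Q(\omega,t)=\sum_{j=0}^N(-\omega)^jZ_j(t),\qquad Z_j=Z_{j,1},\qquad Z_0Z_N\neq0.\]
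Sectors $0$ and $N$ are called \textbf{extreme}. For $t>0$, factor
\[Q=Z_0\prod_{i=1}^N(1-\mu_i\omega),\qquad |\mu_1|\ge\dots\ge|\mu_N|>0.\]
By \eqref{product}, $Z_{j,n}$ is $Z_0^n$ times the $j$th elementary symmetric function of $\mu_1^n,\dots,\mu_N^n$. Hence the spectral radius of $T_j(t)$ is
\[\rho_j(t)=Z_0(t)\,|\mu_1\cdots\mu_j|.\]

The polynomials $Z_{j,n}$ have nonnegative coefficients, and $\rho_j=\limsup Z_{j,n}^{1/n}$. Therefore
\begin{equation}\label{bound}
|Z_{j,n}(t)|\le2^N\rho_j(|t|)^n\quad(t\in\mathbb C^*),\qquad\text{and }\log\rho_j(e^s)\text{ is convex in }s.
\end{equation}
The \textbf{slopes} of $\rho_j$ at $0$ and $\infty$ are the limiting slopes of this convex function. The function $\max_j\rho_j$ is the Mahler measure of $Q(\cdot,t)$. So its two slopes are the least and greatest exponents of $t$ in $Q$.

\subsection{The roots of $Q$ for positive $t$}

We compare $Q$ with a Laplacian on Crowell's digraph; see \cite{Ke} for such Laplacians on an annulus.

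\begin{lemma}\label{perron}
Let $t>0$. If $\ell$ is odd, then no $\mu_i$ has modulus $1$. If $\ell$ is even, then one of the $\mu_i$, denoted $\mu(t)$, is positive and simple, and every other $\mu_i$ satisfies
\[|\mu_i|>\max(1,\mu)\qquad\text{or}\qquad|\mu_i|<\min(1,\mu).\]
\end{lemma}

\begin{proof}
Let $\Lambda=\mathbb C[\omega^{\pm1}]$. Let $C_2\to C_1\to C_0$ be the cellular chain complex of the universal cover of $S^2\setminus(R_0\cup R_\infty)$. Its terms are free $\Lambda$-modules on the inner regions, the edges and the crossings. Its only homology is $\Lambda/(1-\omega)$, at $C_0$.

Define $\pi\colon C_1\to C_0$ by $e_v^E\mapsto v$ and $e^W_v\mapsto-tv$. This map is onto, and its kernel is the image of $\iota\colon v\mapsto e_v^W+te_v^E$. We have $\pi\partial=K(\omega,t)$ and $\partial\iota=P(\omega)-(1+t)I$. Here $P(\omega)$ is the adjacency matrix of Crowell's digraph, with weights $1$ and $t$, and with factors $\omega^{\pm1}$ on the edges that cross the cut. Since
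\[\operatorname{coker}(\pi\partial)\cong C_1/(\partial C_2+\iota C_0)\cong\partial C_1/\partial\iota C_0,\]
the determinant of $(1+t)I-P(\omega)$ is $(1-\omega)Q(\omega,t)$ up to a unit of $\Lambda$.

For $\omega>0$ the matrix $P(\omega)$ is nonnegative and irreducible. Its Perron root $\lambda(\omega)$ is simple, and $\lambda(1)=1+t$. The boundary of an inner region is a closed walk of winding number $0$, and the boundary of $R_0$ has winding number $\pm1$. So the winding numbers of closed walks are not proportional to their lengths, and $\log\lambda(e^s)$ has positive second derivative.

Suppose that $1+t$ is an eigenvalue of $P(\omega)$ and that $\lambda(|\omega|)\le1+t$. By Wielandt's theorem, $\lambda(|\omega|)=1+t$ and $P(\omega)$ is diagonally similar to $P(|\omega|)$. The boundary of $R_0$ then forces $\omega>0$.

In particular, the only possible root of $Q$ on the unit circle is $1$. For odd $\ell$ this is excluded by $Q(1,t)\doteq[\ell]\Delta_1(t)\ne0$.

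For even $\ell$, the boundaries of $R_0$ and $R_\infty$ wind in opposite directions, so $\lambda\to\infty$ at both $0$ and $\infty$. The equation $\lambda(\omega)=1+t$ therefore has exactly two solutions counted with multiplicity, say $1$ and $1/\mu$. They are the only zeros of $(1-\omega)Q$ in the closed annulus between these two radii.
\end{proof}

Let $p$ be the number of $\mu_i$ of modulus greater than $1$, not counting $\mu$. By continuity, $p$ does not depend on $t>0$. The \textbf{central} sectors are $p$ when $\ell$ is odd, and $p$ and $p+1$ when $\ell$ is even. Put
\[f=\rho_p,\qquad\text{and for even $\ell$ put}\quad g=\rho_{p+1}=\mu f.\]
Only central sectors attain $\max_j\rho_j$, and $\rho_j<f$ for $j<p$. Since $|\mu_p|>|\mu_{p+1}|$, the function $f$ is analytic, and
\begin{equation}\label{major}
Z_{p,n}=f^n(1+O(e^{-\eta n}))
\end{equation}
in a complex neighborhood of any compact subset of $(0,\infty)$. If $\ell=0$, then $\mu\equiv1$ and $f=g$.

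\subsection{The roots of $Q$ for $|t|=1$}

The form used next is Squier's \cite{Sq}. Its extension from braids to tangles is due to Cimasoni and Turaev \cite{CT}. We give a direct argument.

\begin{lemma}\label{unit}
Let $\ell\ge2$.
\begin{enumerate}
\item There is an integer $a$ such that $Z_{N-j}(t)=t^aZ_j(1/t)$ for all $j$.
\item Let $-t=e^{2i\alpha}$ with $0<\alpha<\pi/2$, and suppose $Q(\cdot,t)\not\equiv0$. Then $Q(\cdot,t)$ has at least
\[\sum_{k=1}^{\ell-1}\operatorname{sgn}(\pi k/\ell-\alpha)\]
roots on the unit circle, counted with multiplicity. In particular $N\ge\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $r=e^{i\alpha\ind}y$. Name the corners of a crossing left, right, front and back according to the orientation of the link. The equation $(Kr)(v)=0$ becomes
\[y_{\rm left}+y_{\rm right}=e^{\pm i\alpha}y_{\rm front}+e^{\mp i\alpha}y_{\rm back}.\]
For an edge with the values $y'$ and $y''$ on its two sides, put
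\[h(y',y'')=\cos\alpha\,(|y'|^2+|y''|^2)-2\Re(y'\overline{y''}).\]
At a crossing, take the sum of $h$ over the two edges along which the link leaves, minus the sum over the two along which it enters. This is
\[2\cos\alpha\,(|y_{\rm front}|^2-|y_{\rm back}|^2)-2\Re\bigl((y_{\rm front}-y_{\rm back})\,\overline{(y_{\rm left}+y_{\rm right})}\bigr),\]
which vanishes by the equation above.

Let $\mathcal S$ be the space of solutions on one cell that vanish on $R_0$ and $R_\infty$. Let $X,Y\colon\mathcal S\to\mathbb C^\nu$ record the values on the initial and the final pieces. Since $Q(\cdot,t)\not\equiv0$, the $c$ equations are independent. So $\dim\mathcal S=\nu$, and $\det K(\omega,t)$ is a nonzero multiple of $\det(Y-\omega X)$.

Summing the identity above over the crossings of the cell gives $H(Xy)=H(Yy)$, where
\[H(y_1,\dots,y_\nu)=\sum_{i=0}^{\nu}\epsilon_i\,h(y_i,y_{i+1}),\qquad y_0=y_{\nu+1}=0.\]
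The signs $\epsilon_i$ give the directions in which the link crosses the cut, so $|\sum\epsilon_i|=\ell$.

If $\epsilon_{i-1}=-\epsilon_i$, then $y_i$ occurs in $H$ only through the term $\pm2\Re\bigl(y_i\overline{(y_{i-1}-y_{i+1})}\bigr)$. We may split off a hyperbolic plane and set $y_{i-1}=y_{i+1}$, which cancels these two summands. Repeating this, we reach $\ell$ equal signs. The remaining form is tridiagonal, with eigenvalues $\pm(2\cos\alpha-2\cos(\pi k/\ell))$ for $1\le k<\ell$. So the sum in (2) is, up to sign, the signature $n_+-n_-$ of $H$.

Choose $\omega_0$ on the unit circle with $Y-\omega_0X$ invertible, and set $A=(Y+\omega_0X)(Y-\omega_0X)^{-1}$. Then $A$ is skew-adjoint for $H$. Its eigenvalues $z$ correspond to the roots $\omega=\omega_0(z+1)/(z-1)$, and the imaginary ones correspond to roots on the unit circle.

The sums of the generalized eigenspaces with $\Re z>0$ and with $\Re z<0$ are both $H$-isotropic, and they meet only in $0$. Their dimensions therefore add up to at most $2\min(n_+,n_-)+\dim\ker H$. This leaves at least $|n_+-n_-|$ imaginary eigenvalues, proving (2). Taking $\alpha$ small and generic gives $N\ge\ell-1$.

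For generic $\alpha$ the form $H$ is nondegenerate, so the spectrum of $A$ is invariant under $z\mapsto-\bar z$. Thus the roots are invariant under $\omega\mapsto1/\bar\omega$. It follows that $\omega^NQ(1/\omega,1/t)=R(t)Q(\omega,t)$ for some rational function $R$. Setting $\omega=1$ shows that $R$ is a signed monomial, which gives (1).
\end{proof}

\subsection{Moves in a sector}

Call a sector \textbf{frozen} if, for some $n\ge3$, it contains an annular state of $D_n$ with no moves. The next proof is in the spirit of \cite{Ka,Pr}.

\begin{lemma}\label{frozen}
A frozen sector $j$ is extreme, and $Z_j=t^\kappa$ for some $\kappa$. The number of walks of any given length in it is bounded, and all but boundedly many steps of such a walk repeat a single loop of degree $\kappa$.
\end{lemma}

\begin{proof}
Let $S$ be an annular state with no moves. Direct the edges of $S$ from regions to crossings, and all other edges of $B$ from crossings to regions. The alternating cycles are the directed cycles, and every vertex other than a star has an outgoing edge.

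\emph{No directed cycle bounds a disc without stars.} Otherwise, take a smallest such disc. If an edge led from a crossing on its boundary into the disc, then following outgoing edges would produce a smaller one. So the boundary has $m=2$ by Lemma~\ref{count}(1), and it is a move.

Now suppose that a directed path leaves a directed cycle $\gamma$ and then first returns to it. The path starts at a crossing and ends at a region. With an arc of $\gamma$ it bounds a disc without stars. The boundary of that disc is not directed, so the arc runs parallel to the path and can be replaced by it. In particular, two directed cycles that meet wind in the same direction.

\emph{All directed cycles wind in the same direction.} Otherwise, choose two that wind oppositely, with as few faces between them as possible. By Lemma~\ref{count}(1), an edge leads from each of them into the annulus between them. Follow outgoing edges from each of these two edges. By minimality, neither path closes up or returns to the cycle it left, so each reaches the other cycle. For the same reason the two paths do not meet. They cut the annulus into two discs, one of which has a directed boundary. This contradicts the first claim.

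Every other annular state is obtained from $S$ by switching along directed cycles. So their sectors are all greater than $j$ or all less than $j$. Thus $j$ is extreme, and $Z_{j,n}=Z_j^n$ is a monomial with coefficient $1$. Hence $\operatorname{tr}T_j(1)^m=1$ for all $m$, and the only cycle in the transfer graph is one loop.
\end{proof}

\begin{lemma}\label{fluid}
There is an $M$ such that every walk of length $M$ in a sector that is not frozen contains a move. If $0\le j\le N$ and sector $j$ is not frozen, then the following hold for large $n$.
\begin{enumerate}
\item $|Z_{j,n}(re^{i\theta})|\le e^{-\eta n\theta^2}Z_{j,n}(r)$ for $|\theta|\le\pi$, uniformly for $r$ in a compact subset of $(0,\infty)$.
\item Starting from either end of $Z_{j,n}$, each of the first $\eta n$ coefficients is at most half of the next one.
\item $\rho_j$ is not a constant times a power of $t$.
\end{enumerate}
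\end{lemma}

\begin{proof}
A move involves at most two adjacent cells. A sufficiently long walk without moves repeats a matching of a cell at distance at least three. Closing it up there gives an annular state without moves. This proves the existence of $M$.

It follows that, for $M\le m<2M$, every nonzero entry of $T_j(t)^m$ has two consecutive positive coefficients. These finitely many polynomials $P$ satisfy $|P(re^{i\theta})|\le e^{-\eta\theta^2}P(r)$. Splitting the $n$ cells into blocks of such lengths gives (1).

Every state in the sector has at least $\lfloor n/M\rfloor$ moves, so Lemma~\ref{double}(1) gives (2). Finally, if $\rho_j$ were a constant times a power of $t$, then \eqref{bound} would force every $Z_{j,n}$ to have at most one term. This contradicts (2), since $Z_{j,n}\neq0$ for infinitely many $n$.
\end{proof}

\section{The Alexander polynomials of high lifts are trapezoidal}\label{results}

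We first dispose of the degenerate cases.

\begin{lemma}\label{degenerate}
If $\delta=0$, then $d_n\le1$. If $\delta>0$ and a central sector is frozen, then $\ell=2$ and all coefficients of $\Delta_n$ are equal.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{span}. Let $\delta>0$. If $\ell$ is odd or zero, then $\rho_j=\max_i\rho_i$ for each central $j$. The two slopes of this function differ by $\delta$, so $j$ is not frozen.

Let $\ell\ge2$ be even. By Lemma~\ref{unit}(1), $N=2p+1$ and $g(t)\doteq f(1/t)$. If one central sector is frozen, then so is the other, by Lemma~\ref{fluid}(3). Both are then extreme, so $N=1$, and $\ell=2$ by Lemma~\ref{unit}(2). Now \eqref{minor} and \eqref{product} give $(1-t)\Delta_n\doteq1-t^{\delta n}$.
\end{proof}

Until Section~\ref{conclusion}, we assume that $\delta>0$ and that no central sector is frozen. Then no two consecutive sectors are both frozen: they would both be extreme, and one of them would be central. By \eqref{major} and Lemma~\ref{fluid}(1), the function $\log f(e^s)$ has positive second derivative.

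\subsection{The first coefficients}

\begin{proposition}\label{ends}
Let $a_0,a_1,\dots$ be the coefficients of $\Delta_n$, starting from its lowest term. There is an $\epsilon>0$ such that $a_k<a_{k+1}$ for all $k\le\epsilon n$ when $n$ is large.
\end{proposition}

\begin{proof}
If $R'=R_\infty$, then $\nu=0$ and the rooted states form a single sector, so Lemma~\ref{fluid}(2) applies. Assume that $R'$ is inner.

Given a rooted state, remove the one or two cells that meet the starred lift of $R'$, and the cell in which $R_\infty$ is matched. What remains is at most two walks, which we call \textbf{runs}. If there are two, their sectors differ by one, so at most one run lies in a frozen sector.

Call a state of level $k$ \textbf{bad} if it has fewer than $33(k+1)$ moves. By Lemma~\ref{double}(1),
\begin{equation}\label{bad}
a_k\le\tfrac12a_{k+1}+\#\{\text{bad states of level }k\}.
\end{equation}
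In a bad state, every run that is not frozen has length less than $33M(k+1)$. So for $k\le\epsilon n$, with $\epsilon$ small, a bad state has a frozen run that fills all but $O(k+1)$ cells. By Lemma~\ref{frozen}, there are at most $C^{k+1}$ bad states of level $k$. Each has degree $\kappa n+O(k+1)$, where $Z_j=t^\kappa$ for the frozen sector $j$ in question.

Let $\sigma$ be the least exponent of $t$ in $Q$, and let $q(\omega)$ be the coefficient of $t^\sigma$. By \eqref{murasugi}, a state of level $k$ has degree $\sigma n+k+O(1)$. If no frozen sector has $\kappa=\sigma$, then there are no bad states of level $k\le\epsilon n$ for small $\epsilon$, and we are done.

Suppose that a frozen sector $j$ has $\kappa=\sigma$. Then $q$ has at least two terms. Otherwise $\rho_j$ would be the largest of the $\rho_i$ for small $t$, and $j$ would be central. Also, $q$ vanishes at no root of unity other than $1$. Factoring out the powers of $1-\omega$ and applying Theorem~\ref{resultant}, we get $\prod_{\zeta\ne1}|q(\zeta)|\to\infty$. By \eqref{murasugi}, $a_0\to\infty$.

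Only boundedly many states have all their non-frozen runs of length at most $2^\nu$. So for large $n$, some state of level $0$ has a longer non-frozen run. This run contains a closed subwalk of length $m\le2^\nu$.

Suppose that this state also has a frozen run of length at least $n/2$. We may repeat the closed subwalk and delete $m$ loops from the frozen run. We may also delete the subwalk and insert $m$ loops. These two operations change the degree by opposite amounts, so by minimality neither changes it. Iterating the first one, we obtain a state of level $0$ whose non-frozen runs fill at least $n/2-3$ cells.

In either case there is a state of level $0$ with at least $\eta n$ moves. By Lemma~\ref{double}(2), for $k\le\epsilon n$ and $\epsilon$ small,
\[a_{k+1}\ge\Bigl(\frac{\eta n}{11(k+1)}\Bigr)^{k+1}>2C^{k+1}.\]
Together with \eqref{bad}, this gives $a_k<a_{k+1}$.
\end{proof}

\subsection{Linking number odd or zero}

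\begin{proposition}\label{odd}
If $\ell$ is odd or zero, then for large $n$ the coefficients of $\Delta_n$ increase strictly up to the middle.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{saddle} to $P_n=\Delta_n$ if $\ell$ is odd, and to $P_n=\Delta_n/n$ if $\ell=0$. By \eqref{murasugi},
\[P_n=\pm\Delta_1Z_0^{n-1}\prod_{\mu_i\ne1}\frac{1-\mu_i^n}{1-\mu_i},\]
so Lemma~\ref{perron} gives (a).

For (b), evaluate \eqref{product} at $\omega=1$ if $\ell$ is odd. If $\ell=0$, differentiate it there instead. We obtain, respectively,
\[Q(1,t)\,P_n=\pm\Delta_1\sum_j(-1)^jZ_{j,n}\qquad\text{and}\qquad\partial_\omega Q(1,t)\,P_n=\pm\Delta_1\sum_j(-1)^jjZ_{j,n}.\]
The first factor on each left side is a fixed nonzero polynomial. On the right, the central sectors satisfy (b) by Lemma~\ref{fluid}(1). The other sectors satisfy it by \eqref{bound}, since there $\rho_j<f$.

The slopes of $f$ are the least and greatest exponents of $t$ in $Q$. So Lemma~\ref{saddle} shows that the coefficients are strictly log-concave outside the first and last $\epsilon n/2$. They are also symmetric, so in this range they increase strictly up to the middle. Proposition~\ref{ends} covers the rest.
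\end{proof}

\subsection{Linking number even and positive}

Let $\ell\ge2$ be even, so that $N=2p+1$. Using Lemma~\ref{unit}(1), multiply $Q$ by a power of $t^{1/2}$ so that
\[Z_{N-j,n}(t)=Z_{j,n}(1/t),\qquad g(t)=f(1/t).\]
The exponents of $t$ in $Q$ now range from $-\delta/2$ to $\delta/2$. We also center $\Delta_n$, so that $\Delta_n(t)=\Delta_n(1/t)$.

On $(0,\infty)$, the polynomial $Q(1,t)\doteq[\ell]\Delta_1$ has only one zero, a simple one at $t=1$. So $\mu=g/f$ equals $1$ only there, and $\mu'(1)\ne0$. Reversing the order of the sectors if necessary, we may assume that
\begin{equation}\label{skew}
f(t)>f(1/t)\quad\text{for }0<t<1,\qquad f'(1)<0.
\end{equation}
The slope of $f$ at $0$ is then $-\delta/2$. Let $x_\infty$ be its slope at $\infty$.

Write $[\ell]\doteq(1-t)\Pi(t)$, where $\Pi(t)=t^{1-\ell/2}(1+t^2+\dots+t^{\ell-2})$, and set
\[F_n=Z_{p,n}-Z_{p-1,n}+\dots\pm Z_{0,n},\qquad b(t)=\sum_kb_kt^k=(t^{-1/2}-t^{1/2})\Delta_n(t).\]
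The $b_k$ are the differences of consecutive coefficients of $\Delta_n$. By \eqref{minor} and \eqref{product}, for large $n$,
\begin{equation}\label{difference}
\Pi(t)\,b(t)=F_n(t)-F_n(1/t).
\end{equation}
Here the monomial factor is fixed by antisymmetry, and the sign by \eqref{skew}.

The obstacle is that $F_n$ need not be divisible by $\Pi$. The next proposition shows that the remainder is exponentially smaller than $f(r)^n$ for every $r>0$.

\begin{proposition}\label{key}
Let $\ell\ge4$, so that $p\ge1$, and put $\rho_*=\rho_{p-1}(1)$.
\begin{enumerate}
\item For all $r>0$ we have $\rho_*^2\le\rho_{p-1}(r)\rho_{p-1}(1/r)<f(r)^2$.
\item For every zero $t_1$ of $\Pi$ we have $|F_n(t_1)|\le2^N\rho_*^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first inequality in (1) is the convexity in \eqref{bound}. For the second, symmetry and Lemma~\ref{perron} give
\[\rho_{p-1}(r)\rho_{p-1}(1/r)=\rho_{p-1}(r)\rho_{p+2}(r)=f(r)^2\,\frac{\mu}{|\mu_p|}\,|\mu_{p+2}|<f(r)^2.\]

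For (2), we may conjugate $t_1$ and assume that $-t_1=e^{2\pi ik/\ell}$ with $0<k<\ell/2$. If $Q(\cdot,t_1)\equiv0$, then $F_n(t_1)=0$ by \eqref{product}. Otherwise write
\[Q(\omega,t_1)=\gamma\prod_{i=1}^N(\alpha_i-\beta_i\omega),\qquad\max(|\alpha_i|,|\beta_i|)=1.\]
By \eqref{product},
\begin{equation}\label{graeffe}
\sum_j(-\omega)^jZ_{j,n}(t_1)=\pm\gamma^n\prod_{i=1}^N(\alpha_i^n-\beta_i^n\omega).
\end{equation}
Since $Q(1,t_1)=0$, we may take one factor to be $1-\omega$. After dividing \eqref{graeffe} by this factor, the coefficient of $\omega^p$ is $\pm F_n(t_1)$. Hence $|F_n(t_1)|\le2^N|\gamma|^n$.

Let $j$ be the number of factors with $|\alpha_i|<1$, that is, the number of roots inside the unit circle. By Lemma~\ref{unit}(1), the same number lie outside it, counting roots at $\infty$. By Lemma~\ref{unit}(2), at least $\ell-2k\ge2$ roots lie on it. Since $N=2p+1$, we get $j\le p-1$.

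In the coefficient of $\omega^j$ in the product \eqref{graeffe}, one term has modulus $1$ and the others tend to $0$. So $|Z_{j,n}(t_1)|\sim|\gamma|^n$. By \eqref{bound}, $|\gamma|\le\rho_j(1)\le\rho_{p-1}(1)$.
\end{proof}

Let $E'_n$ be a Laurent polynomial, with $\ell-2$ consecutive exponents near $0$, that is congruent to $F_n$ modulo $\Pi$. The zeros of $\Pi$ are simple, so the coefficients of $E_n'$ are $O(\rho_*^n)$ by Proposition~\ref{key}(2). When $\ell=2$ we have $E_n'=0$. By \eqref{difference}, $E'_n(1/t)$ is also congruent to $F_n$. Hence
\[\Phi_n(t)=\sum_k\phi_kt^k=\frac{F_n(t)-\frac12\bigl(E'_n(t)+E'_n(1/t)\bigr)}{\Pi(t)}\]
is a Laurent polynomial, and
\begin{equation}\label{bphi}
b_k=\phi_k-\phi_{-k}.
\end{equation}
By Proposition~\ref{key}(1), the correction $E_n'$ is exponentially smaller than $f(|t|)^n$ when $|t|$ ranges over a compact subset of $(0,\infty)$. By \eqref{bound}, so are the $Z_{j,n}$ with $j<p$. Thus \eqref{major} and Lemma~\ref{fluid}(1) show that Lemma~\ref{saddle} applies to $\Phi_n$, with $u=1/\Pi$.

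\begin{proposition}\label{even}
For large $n$, the coefficients of $\Delta_n$ form a trapezoidal sequence. If $\ell\ge6$, they increase strictly up to the middle.
\end{proposition}

\begin{proof}
We must show that, as $k<0$ increases from the lowest exponent of $b$, the numbers $b_k$ are first positive and then possibly zero. Proposition~\ref{ends} gives $b_k>0$ for $k\le(-\delta/2+\epsilon/2)n$.

\emph{Step 1: $b_k>0$ when $x=k/n$ lies in a compact subset of $(-\delta/2,\min(0,x_\infty))$.} Let $x=x(r)$. We claim that some $r'>0$ satisfies
\[f(r')\,(r')^{x}<f(r)\,r^{-x}.\]
If $r<1$, take $r'=1/r$ and use \eqref{skew}. If $r>1$, take $r'=r$ and use $x<0$. If $r=1$, take $r'$ slightly larger than $1$ and use $f'(1)<0$.

By Lemma~\ref{saddle} and compactness, $|\phi_{-k}|$ is exponentially smaller than $\phi_k>0$. So $b_k\sim\phi_k$ by \eqref{bphi}.

\emph{Step 2: the case $x_\infty>0$.} Since $x(1)<0$, the solution of $x(r)=0$ has $r>1$. By Lemma~\ref{saddle}, the sequence $\phi_k$ is strictly decreasing for $|k|\le\eta n$. So $b_k>0$ for $-\eta n\le k<0$, and hence for all $k<0$ in the range of $b$.

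\emph{Step 3: the case $x_\infty\le0$.} Write $F_n=\sum_kF^{(k)}t^k$. For $j<p$ we have $\rho_j\le f/|\mu_p|<f/\mu$, and $\mu=g/f$ grows at least like $t^{\delta/2}$. By \eqref{bound}, the degree of $Z_{j,n}$ is then at most $(x_\infty-\delta/2)n$. So $F_n$ and $Z_{p,n}$ have the same coefficients for $k\ge(x_\infty-\epsilon)n$, with $\epsilon$ small. Let $k^*\le x_\infty n$ be the degree of $Z_{p,n}$. By Lemma~\ref{fluid}(2),
\begin{equation}\label{steep}
F^{(k-1)}\ge2F^{(k)}>0\qquad\text{for }(x_\infty-\epsilon)n+1\le k\le k^*.
\end{equation}
If $\ell=2$, then \eqref{difference} gives $b_k=F^{(k)}$ for $k<0$. By Step 1 and \eqref{steep}, this is positive up to $k^*$ and zero afterwards, as required.

Now let $\ell\ge4$. Since $f$ is bounded on $[1,\infty)$, Proposition~\ref{key}(1) shows that the convex function $\log\rho_{p-1}(e^s)$ is affine. By Lemmas~\ref{fluid}(3) and~\ref{frozen}, sector $p-1$ is frozen and extreme. So $p=1$ and $N=3$, and $\ell=4$ by Lemma~\ref{unit}(2). Moreover $Z_0=t^{-\kappa}$ and $Z_3=t^\kappa$ for some $\kappa\le\delta/2$. Thus $f>\rho_*=1$ and $x_\infty=0$.

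For $t>0$ the three $\mu_i$ have distinct moduli, so they are real. They are positive because the coefficients of $Q$ alternate. As $t\to\infty$, the root $\mu_1=t^\kappa f$ has order $t^\kappa$, and the smaller root $\mu_2=g/f$ has order $t^{\delta/2}$. So $\kappa=\delta/2$, and the limits $c_i=\lim t^{-\kappa}\mu_i$ exist for $i=1,2$. Since $\mu_1\mu_2\mu_3=t^{2\kappa}$ and $\mu_3<1$, we have $c_1c_2\ge1$. From
\[F_n=t^{-\kappa n}(\mu_1^n+\mu_2^n+\mu_3^n-1)\]
we get $k^*=0$ and $F^{(0)}=c_1^n+c_2^n\ge2$. At $t=\sqrt{-1}$, Lemma~\ref{unit} puts all three $\mu_i$ on the unit circle, and one of them equals $1$. So $|F_n(\sqrt{-1})|\le2$.

Equation \eqref{difference} now reads $b_{k-1}+b_{k+1}=F^{(k)}$ for $k\le-1$, with $b_0=0$. Therefore $b_{-2}=F^{(-1)}>0$, and
\[b_{-1}=F^{(-2)}-F^{(-4)}+\dots=F^{(0)}-\Re F_n(\sqrt{-1})\in[0,\,2F^{(0)}].\]
If $0\le b_{k+1}\le2F^{(k+2)}$ for some $k\le-2$ in the range of \eqref{steep}, then $0<b_{k-1}\le F^{(k)}$. By induction, $b_k>0$ for $-\epsilon n/2\le k\le-2$. Step 1 covers the remaining $k$.
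\end{proof}

\subsection{Fox's conjecture for $L_n$}\label{conclusion}

Putting the cases together, we obtain:

\begin{recalltheorem}
For every $D$, $R_0$ and $R_\infty$ there is an $n_0$ such that the coefficients of $\Delta_{L_n}(-t)$ form a trapezoidal sequence for all $n\ge n_0$.
\end{recalltheorem}

\begin{proof}
In the cases of Lemma~\ref{degenerate} the sequence is constant. Otherwise, apply Proposition~\ref{odd} if $\ell$ is odd or zero, and Proposition~\ref{even} if $\ell\ge2$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
The first statement follows from Lemma~\ref{degenerate} and Propositions~\ref{odd} and~\ref{even}.

For the second, let $\ell\ge2$ be even. Then $\delta>0$, since $Q(1,t)\doteq[\ell]\Delta_1$. By Lemma~\ref{degenerate} we may assume that no central sector is frozen. Using \eqref{skew}, fix $r>1$ with $f(r)<f(1)$. By Lemma~\ref{saddle} and \eqref{bphi}, for small $\eta$ and $|k|\le\eta n$,
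\[|b_k|\le Cf(r)^nr^{|k|}\le Ce^{-2\eta n}f(1)^n.\]
On the other hand, Step 1 above, applied at $k/n$ close to $x(1)$, shows that the largest coefficient of $\Delta_n$ is at least $f(1)^n/(C\sqrt n)$. Summing the differences $b_k$ outward from the middle gives the result.
\end{proof}

\end{document}
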